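# A short proof of the classification of tensor algebras of weighted partial systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dor-On classified the tensor algebras of weighted partial systems up to bounded and up to isometric isomorphism. The central step of his proof corrects an isomorphism repeatedly, by induction over the sets where the maps of the system coincide. We show that one correction suffices, and that it is given by a formula in the first Fourier coefficients of the isomorphism and its inverse. This yields a short, self-contained proof of both classification theorems. In a final section we also remove the covering hypothesis from the classification up to algebraic isomorphism.

## 1. Introduction

A graded isomorphism between tensor algebras restricts to an isomorphism of the underlying C\*-correspondences. The difficulty in classifying these algebras is that an isomorphism need not be graded, as the Möbius automorphisms of the disc algebra show. This paper gives a direct way around that difficulty for weighted partial systems.

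### 1.1. History

The recovery of dynamics from a non-self-adjoint operator algebra goes back to Arveson [1]. For a single continuous map, the work of Peters [16] and of Hadwin and Hoover [8] was completed by Davidson and Katsoulis [2]. Directed graphs were treated by Solel [18] and by Katsoulis and Kribs [11], and topological graphs by Davidson and Roydor [4]. Muhly and Solel [14, 15] developed the general theory of tensor algebras and classified those of aperiodic correspondences.

Davidson, Ramsey and Shalit [3, Proposition 4.7] found that an isomorphism can be made to preserve a distinguished character by composing it with itself, its inverse and two gauge automorphisms. This is now called the *disc trick* (see also [9, Section 9]). Dor-On [6] adapted it to weighted partial systems, where there is one disc of characters over each fixed point, and proved the theorems that concern us here.

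Katsoulis and Ramsey [12] later used operator-valued Möbius maps to classify tensor algebras of unital multivariable C\*-dynamical systems. Their theorem concerns completely isometric isomorphisms and correspondences that are free as right modules, so it covers neither bounded isomorphisms nor branching graphs. We know of no proof of Dor-On's theorems other than the original one.

### 1.2. General description

Let $(\sigma,w)$ and $(\tau,u)$ be weighted partial systems (WPS). We prove the following results of [6, Theorems 7.3 and 7.4], stated in full as Theorems 5.3 and 5.4 below.

1. Bounded isomorphism of the tensor algebras, similarity of the correspondences and weighted-orbit conjugacy of the systems are equivalent. If the domains of one system cover its space, algebraic isomorphism is equivalent to these as well.
2. Isometric isomorphism of the tensor algebras, unitary isomorphism of the correspondences and branch-transition conjugacy of the systems are equivalent.

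An isomorphism $\varphi$ induces a Möbius map $f_x$ between the discs over each fixed point $x$. The disc trick requires rotations that depend continuously on $x$. In [6] these are computed from $|f_x(0)|$ divided by the radius of the disc. The radius jumps where the graph branches, and this leads to an induction over coinciding sets, with a continuity argument and a new isomorphism at each stage.

We use instead the quantity
$$t(x)=|f_x'(0)\,(f_x^{-1})'(0)|.$$
The radii cancel in this product. It is continuous because its factors are Fourier coefficients of two fixed elements of the algebras. Moreover, it determines the rotation: any unimodular function $\lambda$ with $|1-\lambda|^4=t$ corrects all the discs simultaneously.

This observation and the result of Section 6.1 are the new content of the paper. Sections 2–4 give short proofs of facts that also appear in [6], and we indicate the sources of the methods as we go. No result of [6] is assumed.

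### 1.3. Structure of the paper

Section 2 translates the two conjugacy relations into statements about correspondences. Section 3 treats isomorphisms that preserve constant terms, and automatic continuity. Section 4 describes the characters. Section 5 contains the one-step correction and completes the proof. Section 6, on which nothing else depends, removes the covering hypothesis and compares the two proofs.

## 2. Weighted partial systems

We first fix the definitions. Base spaces are compact Hausdorff, and all algebra and module maps are complex linear.

### 2.1. Graphs and correspondences

A WPS $(\sigma,w)$ on $X$ consists of clopen sets $X_1,\dots,X_d\subset X$ and continuous maps $\sigma_i:X_i\to X$ and $w_i:X_i\to(0,\infty)$. It is *well-supported* if the $X_i$ cover $X$. Its *graph* is the compact set
$$G=G_1\cup\dots\cup G_d\subset X\times X,\qquad G_i=\{(\sigma_i(x),x):x\in X_i\}.$$
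An edge is written $e=(r(e),s(e))$ and has weight
$$w(e)=\sum_{i:\,e\in G_i}w_i(s(e)).$$
The function $w$ is bounded above and away from zero, but need not be continuous.

Let $G^n$ be the compact space of paths $\mu=\mu_n\cdots\mu_1$ with $s(\mu_{k+1})=r(\mu_k)$, and put $s(\mu)=s(\mu_1)$ and $r(\mu)=r(\mu_n)$. Let $G^0=X$. For a function $h$ on $G$, write $h[\mu]=\prod_kh(\mu_k)$, the empty product being $1$.

The space $E_n=C(G^n)$ is a C\*-correspondence over $C(X)$, with
$$(a\xi a')(\mu)=a(r(\mu))\,\xi(\mu)\,a'(s(\mu)),\qquad
\langle\xi,\eta\rangle(x)=\sum_{s(\mu)=x}\overline{\xi(\mu)}\,\eta(\mu)\,w[\mu].$$
Expanding the weights writes the inner product as a sum of $d^n$ continuous functions, and shows that its norm is equivalent to the supremum norm. The correspondence of the system is $C(\sigma,w)=E:=E_1$. The rule $(\xi\otimes\eta)(\mu\nu)=\xi(\mu)\eta(\nu)$ preserves inner products, so by Stone–Weierstrass it identifies $E^{\otimes n}$ with $E_n$.

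**Lemma 2.1.** *For $\mu\in G^n$ we have $\min\{\|\xi\|^2:\xi\in E_n,\ \xi(\mu)=1\}=w[\mu]$.*

*Proof.* Clearly $\|\xi\|^2\ge|\xi(\mu)|^2w[\mu]$. Choose $\eta\in E_n$ equal to $1$ at $\mu$ and to $0$ at the finitely many other paths in $G^n$ with the same source. The function $a=\langle\eta,\eta\rangle/w[\mu]$ equals $1$ at $s(\mu)$, so $\xi=\eta\max(1,a)^{-1/2}$ attains the bound. ∎

### 2.2. Conjugacy relations

Throughout, $(\tau,u)$ is a second WPS, on a space $Y$, with graph $G'$ and correspondence $F$. A homeomorphism $X\to Y$, or equivalently a \*-isomorphism $C(X)\to C(Y)$, lets us transport this system to $X$. We define each relation below for $Y=X$, where we say that it holds *over $X$*. In general, the relation is said to hold if it holds over $X$ after transport by some homeomorphism.

An edge $e\in G$ is *branching* if there are nets $e_\iota,e'_\iota\to e$ in $G$ with $s(e_\iota)=s(e'_\iota)$ and $r(e_\iota)\ne r(e'_\iota)$ for all $\iota$.

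**Definition 2.2.** Suppose $Y=X$.

1. The systems are *branch-transition conjugate* over $X$ if $G=G'$ and $u/w$ is continuous at every branching edge.
2. They are *weighted-orbit conjugate* over $X$, with constant $C\ge1$, if $G=G'$ and some continuous $H:G\to(0,\infty)$ satisfies $C^{-1}\le(Hu/w)[\mu]\le C$ for all paths $\mu$.
3. A bounded bijective bimodule map $V:E\to F$ is a *similarity* if the norms of $V^{\otimes n}$ and $(V^{-1})^{\otimes n}$ are bounded in $n$. It is a *unitary* if it is isometric. When such a map exists, $E$ and $F$ are *similar*, respectively *unitarily isomorphic*, over $X$.

**Lemma 2.3.** *Branch-transition conjugacy is the same as weighted-orbit conjugacy with constant $1$.*

*Proof.* The latter says that $G=G'$ and $u/w$ is continuous everywhere. So it suffices to show that $w$, and likewise $u$, is continuous at each non-branching edge $e$.

Let $I=\{i:e\in G_i\}$. The closed sets $G_j$ with $j\notin I$ miss a neighbourhood of $e$. The maps $\sigma_i$ with $i\in I$ agree near $s(e)$, since otherwise $e$ would be branching. Hence $w=\sum_{i\in I}w_i\circ s$ near $e$. ∎

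### 2.3. Conjugacy and maps between correspondences

When $G=G'$ and $\zeta\in C(G)$, let $V_\zeta:E\to F$ be pointwise multiplication by $\zeta$. Then $V_\zeta^{\otimes n}$ is multiplication by $\mu\mapsto\zeta[\mu]$, and
$$\|V_\zeta^{\otimes n}\|^2=\sup_{\mu\in G^n}\big(|\zeta|^2u/w\big)[\mu].\tag{2.1}$$
Here "$\le$" follows by comparing inner products term by term, and "$\ge$" by testing on the vectors of Lemma 2.1.

**Proposition 2.4.** *Suppose $Y=X$. If $V:E\to F$ is a bounded bijective bimodule map, then $G=G'$ and $V=V_\zeta$ for a nowhere vanishing $\zeta$. Furthermore, $E$ and $F$ are similar (unitarily isomorphic) over $X$ exactly when the systems are weighted-orbit (branch-transition) conjugate over $X$.*

*Proof.* Let $\zeta=V(1)$. The identity
$$V(\kappa|_G)=\zeta\cdot\kappa|_{G'}$$
holds for $\kappa(y,x)=a(y)a'(x)$, and hence for all $\kappa\in C(X\times X)$ by Stone–Weierstrass. By Tietze's theorem every element of $E$ has the form $\kappa|_G$. Since $V$ is onto, $\zeta$ has no zeros. Since $V$ is also injective, $\kappa|_G=0$ if and only if $\kappa|_{G'}=0$. Thus $G=G'$ and $V=V_\zeta$.

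Now apply (2.1) to $V_\zeta$ and its inverse. It shows that $V_\zeta$ is a similarity exactly when $H=|\zeta|^2$ satisfies Definition 2.2(2) for some $C$, and a unitary exactly when it does so for $C=1$. Every positive $H$ has this form, so Lemma 2.3 finishes the proof. ∎

## 3. Tensor algebras

We now pass between maps of correspondences and isomorphisms that preserve constant terms.

### 3.1. Construction

The tensor algebra $A=\mathcal T_+(\sigma,w)$ is the closed linear span of the operators $\eta\mapsto\xi\otimes\eta$, for $\xi\in E_n$ and $n\ge0$, on the Fock module $\bigoplus_nE_n$. This embeds each $E_n$ isometrically in $A$, with $\xi\eta=\xi\otimes\eta$. Let $W\in E_1$ be the constant function $1$. Since $C(X)WC(X)$ spans a dense subspace of $E_1$, the algebra $A$ is generated by $C(X)$ and $W$.

We write $B=\mathcal T_+(\tau,u)$, with corresponding generator $W'$. An isomorphism $A\to B$ is *graded* if it maps $E^{\otimes n}$ onto $F^{\otimes n}$ for every $n$.

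We use two standard facts about the Fock construction (see [13, 14, 15]). First, integrating the gauge action gives contractive Fourier projections $\Phi_n:A\to E_n$. The Cesàro means of $\sum_n\Phi_n(T)$ converge to $T$ in norm, and
$$\Phi_n(ST)=\sum_{k=0}^n\Phi_k(S)\Phi_{n-k}(T).\tag{3.1}$$
Consequently the ideal $J_n=\bigcap_{k<n}\ker\Phi_k$ is the closed span of the $E_m$ with $m\ge n$. For $n\ge1$ it is also the closed span of the products of $n$ elements of $J_1$. We use the symbols $\Phi_n$ and $J_n$ for $B$ as well.

Second, inducing the faithful representation of $C(X)$ on $\ell^2(X)$ represents $A$ completely isometrically on
$$\ell^2(w)=\Big\{h:\bigsqcup_nG^n\to\mathbb C\ :\ \sum_\mu|h(\mu)|^2w[\mu]<\infty\Big\}.$$
Here $\xi\in E_n$ acts by $(\xi h)(\mu\nu)=\xi(\mu)h(\nu)$ for $\mu\in G^n$, and $\xi h$ vanishes on paths of length less than $n$.

### 3.2. Graded and semi-graded isomorphisms

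In this subsection $Y=X$.

**Proposition 3.1.** *A similarity $V:E\to F$ extends to a graded isomorphism $A\to B$ that fixes $C(X)$ and is completely bounded, as is its inverse. If $V$ is a unitary, this isomorphism is completely isometric.*

*Proof.* Write $V=V_\zeta$, and define $\Delta:\ell^2(w)\to\ell^2(u)$ by $(\Delta h)(\mu)=\zeta[\mu]h(\mu)$. By (2.1), $\Delta$ is bounded and invertible, and it is unitary if $V$ is. Since $\Delta\xi\Delta^{-1}=V^{\otimes n}\xi$ for $\xi\in E_n$, conjugation by $\Delta$ is the required isomorphism. ∎

In particular, let $\lambda\in C(X,\mathbb T)$ and take $\zeta=\lambda\circ s$. We obtain isometric automorphisms $\alpha_\lambda$ of $A$ and $\beta_\lambda$ of $B$ that fix $C(X)$ and satisfy
$$\alpha_\lambda(W)=W\lambda,\qquad\beta_\lambda(W')=W'\lambda.\tag{3.2}$$

Call an isomorphism $\psi:A\to B$ *semi-graded over $X$* if $\Phi_0\psi=\Phi_0$. The following passage to leading terms comes from [15, Section 5] and [7, Section 6].

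**Proposition 3.2.** *Let $\psi:A\to B$ be a bounded isomorphism, semi-graded over $X$. Then $V=\Phi_1\psi|_E$ is a similarity, with $\|V^{\otimes n}\|\le\|\psi\|$ and $\|(V^{-1})^{\otimes n}\|\le\|\psi^{-1}\|$ for all $n$.*

*Proof.* We have $\psi(J_1)=J_1$, and hence $\psi(J_n)=J_n$ by continuity of $\psi$ and $\psi^{-1}$. By (3.1), $V$ is a bimodule map and
$$\Phi_n\psi(\xi_n\cdots\xi_1)=(V\xi_n)\cdots(V\xi_1)\qquad(\xi_k\in E).\tag{3.3}$$
Thus $V^{\otimes n}=\Phi_n\psi|_{E_n}$, which has norm at most $\|\psi\|$. The same applies to $V'=\Phi_1\psi^{-1}|_F$.

For $\xi\in E$ we have $\psi(\xi)-V\xi\in J_2$. Applying $\Phi_1\psi^{-1}$ gives $V'V\xi=\xi$, and by symmetry $V'=V^{-1}$. ∎

### 3.3. Automatic continuity

The next proof is the gliding hump argument behind Sinclair's stability lemma [17], which is used for the same purpose in [5, 6, 11].

**Proposition 3.3.** *If either system is well-supported, every algebraic isomorphism $\varphi:A\to B$ is bounded.*

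*Proof.* By the open mapping theorem we may exchange the systems, so assume that $\tau$ is well-supported. Then $W'^*W'=\langle1,1\rangle$ is invertible, so left multiplication by $W'$ is bounded below. By the closed graph theorem it suffices to show that each $\Phi_m\varphi$ is bounded.

Suppose one is not, and put $N=m+1$ and $Q=\varphi^{-1}(W'^N)$. Choose $T_1,T_2,\ldots\in A$ successively, with $\|T_k\|\le(2+2\|Q\|)^{-k}$ and
$$\|W'^{kN}\Phi_m\varphi(T_k)\|>k+\Big\|\varphi\Big(\sum_{j<k}Q^jT_j\Big)\Big\|.$$
Let $T=\sum_jQ^jT_j$. The tail $\sum_{j>k}Q^jT_j$ lies in $Q^{k+1}A$, so $\varphi$ sends it into $J_{(k+1)N}$. Hence $\|\varphi(T)\|\ge\|\Phi_{kN+m}\varphi(T)\|>k$ for every $k$, which is absurd. ∎

## 4. Character space

This section follows the method of [8] and [2]. Write $\ell_x=(x,x)$, and let $\operatorname{Fix}(\sigma)=\{x:\ell_x\in G\}$, a closed subset of $X$. Put $R_x=w(\ell_x)^{1/2}$ for $x\in\operatorname{Fix}(\sigma)$, and $R_x=0$ otherwise.

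Every character of $A$ is contractive and restricts to evaluation at some point $x$ on $C(X)$. The characters with a given $x$ form the *fibre* over $x$.

**Proposition 4.1.** *The map $\theta\mapsto\theta(W)$ is a homeomorphism from the fibre over $x$ onto $\{z:|z|\le R_x\}$. Its inverse $z\mapsto\theta_{x,z}$ satisfies $\theta_{x,0}(T)=\Phi_0(T)(x)$ and*
$$\theta_{x,z}(T)=\sum_{n\ge0}\Phi_n(T)(\ell_x^n)\,z^n\qquad(|z|<R_x).\tag{4.1}$$

*Proof.* The fibre is compact, and the map is continuous and injective, so we need only find its range.

Let $\theta$ lie over $x$, with $\theta(W)=z$. Since $\theta(aWa')=a(x)a'(x)z$, we have $\theta(\kappa|_G)=\kappa(\ell_x)z$ for all $\kappa\in C(X\times X)$. If $\ell_x\notin G$, this forces $z=0$. If $\ell_x\in G$, Lemma 2.1 gives $|z|\le R_x$.

Conversely, $T\mapsto\Phi_0(T)(x)$ is always a character. If $R_x>0$, then $|\Phi_n(T)(\ell_x^n)|\le R_x^{-n}\|T\|$ by Lemma 2.1. So (4.1) converges absolutely, and it defines a character by (3.1). The range is closed, so it is the whole disc. ∎

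We write $\theta'_{y,z}$ for the characters of $B$.

**Proposition 4.2.** *Let $\varphi:A\to B$ be an algebraic isomorphism. After transport by a homeomorphism, we have $Y=X$, $\operatorname{Fix}(\tau)=\operatorname{Fix}(\sigma)$, and*
$$\theta'_{x,z}\circ\varphi=\theta_{x,f_x(z)},\qquad\theta_{x,z}\circ\varphi^{-1}=\theta'_{x,g_x(z)}\qquad(x\in X)$$
*for mutually inverse maps $f_x$ and $g_x$. If $x$ is a fixed point, these restrict to biholomorphisms between the open discs, and*
$$f_x'(0)=\Phi_1(\varphi(W))(\ell_x),\qquad g_x'(0)=\Phi_1(\varphi^{-1}(W'))(\ell_x).\tag{4.2}$$

*Proof.* Composition with $\varphi$ is a bijection of the character spaces. For real $a\in C(X)$, the function $z\mapsto\theta'_{y,z}(\varphi(a))$ is real-valued, since $\theta'_{y,z}\circ\varphi$ is a character of $A$. It is continuous on its disc and holomorphic inside, so it is constant. Thus each fibre is mapped into a single fibre.

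The same holds for $\varphi^{-1}$, so fibres are mapped onto fibres along a bijection $\gamma:Y\to X$. Since $a\circ\gamma=\Phi_0\varphi(a)$ is continuous for each $a\in C(X)$, the map $\gamma$ is a homeomorphism. We use it to identify $Y$ with $X$.

The fixed points of the two systems agree, being the points whose fibre is not a singleton. At such a point, (4.1) shows that $f_x(z)=\theta'_{x,z}(\varphi(W))$ and $g_x(z)=\theta_{x,z}(\varphi^{-1}(W'))$ are holomorphic on the open discs, with derivatives (4.2). Being non-constant, they map open discs into open discs. ∎

## 5. Isomorphisms of tensor algebras

It remains to turn an arbitrary isomorphism into a semi-graded one.

### 5.1. Reduction to the semi-graded case in one step

The following form of the disc trick makes no reference to the radii of the discs.

**Lemma 5.1.** *Let $f$ be a biholomorphism between two open discs centred at $0$, with inverse $g$, and let $t=|f'(0)g'(0)|$. Then $0<t\le1$, and every $\lambda\in\mathbb T$ with $|1-\lambda|^4=t$ satisfies*
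$$f\big(\lambda\,g(\lambda f(0))\big)=0.$$

*Proof.* Replacing $f(z)$ by $cf(c'z)$, with $c,c'\in\mathbb C\setminus\{0\}$, affects neither $t$ nor the conclusion. We may therefore assume that both discs are the unit disc and that
$$f(z)=g(z)=\frac{b-z}{1-bz},\qquad0\le b<1.$$
Then $t=(1-b^2)^2$. The condition on $\lambda$ reads $\lambda+\bar\lambda=1+b^2$, that is, $1-\lambda b^2=\lambda(1-\lambda)$. Hence
$$\lambda\,g(\lambda f(0))=\frac{\lambda b(1-\lambda)}{1-\lambda b^2}=b,$$
and $f(b)=0$. ∎

**Theorem 5.2.** *Let $\varphi:A\to B$ be an algebraic isomorphism, and identify $Y$ with $X$ as in Proposition 4.2. There is $\lambda\in C(X,\mathbb T)$ such that*
$$\psi=\varphi\circ\alpha_\lambda\circ\varphi^{-1}\circ\beta_\lambda\circ\varphi$$
*is semi-graded over $X$. If $\varphi$ is bounded or isometric, then so is $\psi$.*

*Proof.* For $x\in\operatorname{Fix}(\sigma)$, formula (4.2) gives
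$$t(x):=|f_x'(0)g_x'(0)|=\big|\Phi_1(\varphi(W))(x,x)\cdot\Phi_1(\varphi^{-1}(W'))(x,x)\big|.$$
The two Fourier coefficients belong to $C(G')$ and $C(G)$, so $t$ is continuous on the closed set $\operatorname{Fix}(\sigma)$. By Tietze's theorem, $2\arcsin(\tfrac12t^{1/4})$ extends to a real function $a\in C(X)$. Put $\lambda=e^{ia}$, so that $|1-\lambda|^4=t$ on $\operatorname{Fix}(\sigma)$.

By (3.2), composing a character over $x$ with $\alpha_\lambda$ or $\beta_\lambda$ multiplies its coordinate $z$ by $\lambda(x)$. Hence $\theta'_{x,0}\circ\psi=\theta_{x,z}$, where
$$z=f_x\big(\lambda(x)\,g_x(\lambda(x)f_x(0))\big).$$
At a fixed point, $z=0$ by Lemma 5.1. At any other point, $z=0$ because the fibre is a singleton. Thus $\Phi_0\psi=\Phi_0$. The last assertion holds because $\alpha_\lambda$ and $\beta_\lambda$ are isometric. ∎

### 5.2. Main results

Let $(\sigma,w)$ and $(\tau,u)$ be arbitrary WPS on $X$ and $Y$.

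**Theorem 5.3 (Algebraic and bounded isomorphisms).** *The following are equivalent.*

1. *The two systems are weighted-orbit conjugate.*
2. *The correspondences $C(\sigma,w)$ and $C(\tau,u)$ are similar.*
3. *There is a graded completely bounded isomorphism $\mathcal T_+(\sigma,w)\to\mathcal T_+(\tau,u)$.*
4. *There is a bounded isomorphism $\mathcal T_+(\sigma,w)\to\mathcal T_+(\tau,u)$.*

*If either system is well-supported, these conditions hold exactly when the two algebras are algebraically isomorphic.*

**Theorem 5.4 (Isometric isomorphisms).** *The following are equivalent.*

1. *The two systems are branch-transition conjugate.*
2. *The correspondences $C(\sigma,w)$ and $C(\tau,u)$ are unitarily isomorphic.*
3. *There is a graded completely isometric isomorphism $\mathcal T_+(\sigma,w)\to\mathcal T_+(\tau,u)$.*
4. *There is an isometric isomorphism $\mathcal T_+(\sigma,w)\to\mathcal T_+(\tau,u)$.*

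*Proof of both theorems.* Proposition 2.4 gives (1)⇔(2), Proposition 3.1 gives (2)⇒(3), and (3)⇒(4) is immediate.

Assume (4). After transport, Theorem 5.2 provides a bounded, respectively isometric, isomorphism $\psi$ that is semi-graded over $X$. By Proposition 3.2, $V=\Phi_1\psi|_E$ is a similarity. If $\psi$ is isometric, then $V$ and $V^{-1}$ are contractions, so $V$ is a unitary. This proves (2).

The statement about algebraic isomorphisms follows from Proposition 3.3. ∎

## 6. An application and a comparison

The proof of the classification is now complete. Theorem 5.2 did not require $\varphi$ to be continuous, and we use this to go a little further.

### 6.1. Systems that are not well-supported

We need the Cohen–Hewitt factorization theorem [10, Theorem 32.22] in the following form: if $I$ is a C\*-algebra and $M$ is a left Banach $I$-module, then every element of the closed span of $IM$ equals $aS$ for some $a\in I$ and $S\in M$.

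**Lemma 6.1.** *Every $T\in J_{n+1}\subset A$ can be written as $\sum_{i=1}^d\xi_iS_i$ with $\xi_i\in E$ and $S_i\in J_n$. Hence, for $n\ge1$, the ideal $J_n$ is the algebraic $n$-th power of $J_1$.*

*Proof.* For a path $\nu$ with $r(\nu)\in X_i$, let $i\nu$ be its extension by the edge $(\sigma_i(r(\nu)),r(\nu))$. Define $L_i$ on $\ell^2(w)$ by $(L_ih)(\nu)=h(i\nu)$, read as $0$ if $r(\nu)\notin X_i$. This operator is bounded because $\inf w>0$.

For $\xi\in E_{m+1}$, the operator product $L_i\xi$ is the element $\nu\mapsto\xi(i\nu)$ of $E_m$. By continuity, $L_iJ_{n+1}\subset J_n$ and
$$\Phi_m(L_iT)(\nu)=\Phi_{m+1}(T)(i\nu)\qquad(T\in J_{n+1}).\tag{6.1}$$
In particular, $T=0$ if $L_iT=0$ for all $i$. It therefore suffices to prove the following claim and apply it for $i=1,\dots,d$ in turn.

*Claim: if $T\in J_{n+1}$ and $L_jT=0$ for $j<i$, then there are $\xi\in E$ and $S\in J_n$ with $L_j(T-\xi S)=0$ for $j\le i$.*

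Put
$$K=\bigcup_{j<i}G_j,\qquad Z=(X\setminus X_i)\cup s(G_i\cap K),\qquad I=C_0(X\setminus Z).$$
If $r(\nu)\in Z$, then $i\nu$ is undefined or equals $j\nu$ for some $j<i$. So by (6.1), each Fourier coefficient $\eta$ of $L_iT$ vanishes on $r^{-1}(Z)$. By Urysohn's lemma, $\eta$ is a uniform limit of functions $a\eta$ with $a\in I$. Taking Cesàro means, we see that $L_iT$ lies in the closed span of $IJ_n$. Hence $L_iT=aS$ with $a\in I$ and $S\in J_n$.

Since $a\circ s$ vanishes on $G_i\cap K$, Tietze's theorem gives $\xi\in C(G)$ equal to $a\circ s$ on $G_i$ and to $0$ on $K$. Then $L_i\xi=a$ and $L_j\xi=0$ for $j<i$, which proves the claim. ∎

**Theorem 6.2.** *For arbitrary WPS, the conditions of Theorem 5.3 are equivalent to algebraic isomorphism of the tensor algebras.*

*Proof.* Suppose that $A$ and $B$ are algebraically isomorphic. By Theorem 5.2 we may assume that $Y=X$ and that $\psi:A\to B$ is an algebraic isomorphism with $\Phi_0\psi=\Phi_0$. Lemma 6.1 gives $\psi(J_n)=J_n$ for all $n$. As in Proposition 3.2, it follows that $V=\Phi_1\psi|_E$ is a bimodule map with inverse $\Phi_1\psi^{-1}|_F$, and that (3.3) holds.

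We first show that $V$ is bounded. Suppose $\xi\in E$ vanishes on $s^{-1}(x)$, and put $a=\langle\xi,\xi\rangle^{1/4}$, so that $a(x)=0$. Since $|\xi|$ is at most a constant times $(a\circ s)^2$, we can write $\xi=\eta a$ with $\eta\in E$. Then $V\xi=(V\eta)a$ vanishes on the edges with source $x$. Thus each functional $\xi\mapsto(V\xi)(e)$ depends on finitely many values of $\xi$ and is continuous. By the closed graph theorem $V$ is bounded. By Proposition 2.4 and (2.1), so is each $V^{\otimes n}$.

Suppose that $\sup_n\|V^{\otimes n}\|=\infty$. Choose $n_1<n_2<\cdots$ and finite sums of elementary tensors $\xi_k\in E_{n_k}$, with $\|\xi_k\|\le2^{-k}$ and
$$\|V^{\otimes n_k}\xi_k\|>k+\|\psi(\xi_1+\dots+\xi_{k-1})\|.$$
Let $T=\sum_k\xi_k$. Since $\psi(\sum_{j>k}\xi_j)\in J_{n_k+1}$, formula (3.3) gives $\|\psi(T)\|\ge\|\Phi_{n_k}\psi(T)\|>k$ for all $k$, a contradiction. The same argument applies to $V^{-1}$, so $V$ is a similarity. The converse is immediate. ∎

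Theorem 6.2 produces some bounded isomorphism. We do not claim that the given isomorphism is itself bounded.

### 6.2. Comparison with the original reduction

The fivefold composition in Theorem 5.2 is due to [3]. Letting its rotations vary with $x$ is due to [6], and the unimodular number with real part $(1+b^2)/2$ already occurs in [6, Proposition 7.1].

In [6, Theorem 7.2], the parameter $b(x)=|f_x(0)|/R_x$ is shown to be continuous on the fixed points where $k$ maps coincide only after it has been made zero where $k+1$ maps coincide. This takes up to one round of corrections for each map of the system. The identity $(1-b^2)^2=t$ shows that $b$ is continuous on all of $\operatorname{Fix}(\sigma)$ from the outset. The induction and the analysis of coinciding sets and their boundaries are therefore unnecessary. Branching enters our proof only in Lemma 2.3, to unwind a definition.

The single correction also gives a bound independent of the number of maps. If $\|\varphi\|,\|\varphi^{-1}\|\le M$, then $\|\psi\|,\|\psi^{-1}\|\le M^3$. By Proposition 3.2 and (2.1), the systems are weighted-orbit conjugate with constant $M^6$.
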